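\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ED}{\mathrm{EDdegree}}

\begin{document}

\title{\bf The Euclidean Distance Degree \\ of Many Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

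\begin{abstract} \noindent
Fitting a rational model to $N$ observations by least squares is a nearest
point problem. We prove that its Euclidean distance degree is a polynomial in
$N$ for all large $N$. The degree of that polynomial is the number of
independent parameters in the denominator of the model. The same law holds for
maximum likelihood degrees. The number of critical points is bounded exactly
when the score has a sufficient statistic of fixed size, and otherwise the
critical equations for large samples cannot be solved by radicals. We compute
the polynomial for multiview varieties in all dimensions, and we find the
exponential growth rate for problems with hidden points, such as bundle
adjustment.
\end{abstract}

\section{Introduction}

In a typical estimation problem the unknown has a fixed number of coordinates,
and the number of measurements is large. Let $\Theta$ be an irreducible real
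variety of dimension $k \geq 1$ whose real points are Zariski dense. A
{\em rational model} is a real rational map
$f : \Theta \times \C^l \dashrightarrow \C^h$ such that a general parameter
$\theta$ is determined by the function $f(\theta,\cdot\,)$. Given covariates
$a_1,\ldots,a_N$ and measurements $u_1,\ldots,u_N$, the task is to minimize
$\sum_j \|f(\theta,a_j)-u_j\|^2$. This is the nearest point problem for
\[
X_N \,\,=\,\, \overline{\bigl\{\,(f(\theta,a_1),\ldots,f(\theta,a_N))
\,:\, \theta \in \Theta \,\bigr\}} \,\,\subset\,\, \C^{hN}.
\]
We take the $a_j$ to be general. The number of complex critical points for
general measurements is the {\em Euclidean distance degree} $\ED(X_N)$ of
Draisma, Horobe\c{t}, Ottaviani, Sturmfels and Thomas \cite{DHOST}. Our subject
is its dependence on $N$.

For the triangulation of a point from $N$ camera images, computed values led to
the conjecture \cite[Conjecture 3.4]{DHOST} that this number equals
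\begin{equation} \label{eq:multiview}
\tfrac{9}{2}N^3 - \tfrac{21}{2}N^2 + 8N - 4 .
\end{equation}
Maxim, Rodriguez and Wang \cite{MRW} proved this. Many other polynomials have
since been fitted to computed ED degrees \cite{CDL, CS, DR}. Their degrees can
be much smaller than $k$. For instance, a camera has eleven parameters, yet the
formula conjectured for estimating it is a cubic.

\begin{example} \label{ex:MM}
The Michaelis--Menten law $f(\theta,a) = \theta_1 a/(\theta_2+a)$ has two
parameters. Here $X_N$ is the cone over a rational normal curve of degree $N-1$.
For general covariates this curve is transversal to the isotropic quadric, so
\cite[Corollary 5.9]{DHOST} gives $\ED(X_N) = 3N-5$. The growth is linear
because only one parameter occurs in the denominator. \hfill $\diamondsuit$
\end{example}

Write the least common denominator of the coordinates of $f$ as a polynomial in
$a$ with coefficients in $\C(\Theta)$. The {\em pole dimension} $\kappa$ of the
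model is the transcendence degree of the field generated by the ratios of these
coefficients. Thus $0 \leq \kappa \leq k$.

\begin{theorem} \label{thm:main}
Let $f$ be a rational model with $k$ parameters and pole dimension $\kappa$.
\begin{enumerate}
\item[(a)] For all large $N$, the number $\ED(X_N)$ is given by a polynomial in
$N$ of degree exactly $\kappa$.
\item[(b)] If the $N$ squared errors carry general weights, then the number of
critical points is given by a polynomial of degree $\kappa$ for every $N \geq 2k$.
\item[(c)] If $\kappa > 0$ and $N$ is large, then no critical point can be
expressed by radicals in the data.
\end{enumerate}
\end{theorem}

No smoothness of $X_N$ is assumed, and no transversality at infinity. By part
(b), a weighted ED degree is determined for all $N \geq 2k$ by $\kappa+1$ of its
values.

The theorem has a counterpart for the {\em maximum likelihood degree} of any
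regular statistical model with a rational score function. A classical result of
Darmois, Koopman and Pitman \cite{Koopman} says that, under regularity
assumptions, only exponential families have sufficient statistics of fixed size.
We obtain an algebraic version: only curved exponential families have bounded ML
degree, and only they can have likelihood equations that are solvable by
radicals for all sample sizes.

Section~\ref{sec:scores} sets up a framework for both estimation problems and
states our results in that generality. Section~\ref{sec:apps} applies them in
computer vision and statistics. Polynomiality is proved in
Section~\ref{sec:limit}. We degenerate the graph of the gradient to a cycle, and
show that each component of this cycle involves at most $\kappa$ observations.
In Section~\ref{sec:growth} we study critical points near the poles. This gives
the exact degree and the statement on radicals. Section~\ref{sec:chern} contains
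a product formula for models with a transitive symmetry group, and evaluates it
for cameras $\PP^n \dashrightarrow \PP^h$. In Section~\ref{sec:hidden} each
observation brings unknowns of its own, and the ED degree grows exponentially.

Earlier proofs of polynomiality treat particular models. Besides \cite{MRW},
they cover the projective closure of the multiview variety \cite{HL}, and points
confined to lines \cite{RST}, rational curves \cite{FR} or planes \cite{HS}. The
counting of critical points by top Chern classes follows Catanese, Ho\c{s}ten,
Khetan and Sturmfels \cite{CHKS}, who treat logarithmic forms. Limits of scaled
graphs come from the theory of characteristic cycles \cite{Ginsburg}, and Deng
and Wang \cite{DW} apply them to closed $1$-forms. Lemma~\ref{lem:sums} is an
elementary case of the principle that convolution improves a morphism \cite{GH}.

\section{Scores and their zeros} \label{sec:scores}

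Fix an irreducible complex variety $\Theta$ of dimension $k \geq 1$, with
function field $K$. Observations are points $y$ of $Y = \C^m$. A {\em score} is a
closed rational $1$-form $\omega_y$ on $\Theta$ that depends rationally on $y$.
Our two main instances are
\begin{equation} \label{eq:two}
\omega_y = d_\theta \|f(\theta,a)-u\|^2 \,\text{ with }\, y = (a,u),
\qquad \text{and} \qquad \omega_y = -d_\theta \log p(y\,|\,\theta).
\end{equation}
The associated {\em weighted score} is $\lambda\,\omega_y$, with observations
$(y,\lambda) \in Y \times \C$.

Write $\omega = \alpha/g$, where $g \in K[Y]$ and
$\alpha \in \Omega_K \otimes K[Y]$ have no common factor. The coefficients of $g$
define a rational map $\varphi$ from $\Theta$ to a projective space. The
{\em pole dimension} $\kappa$ of $\omega$ is the dimension of the image of
$\varphi$.

We call $\omega$ {\em identifiable} if, for general $\theta$, the covectors
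$\omega_y(\theta) - \omega_{y'}(\theta)$ span $T_\theta^*\Theta$. We call it
{\em regular} if $\Theta$ and $\omega$ are defined over $\R$ and the following
holds for a Zariski dense set of real points $\theta$: some linear combination of
forms $\omega_y$, with $\omega$ defined at each $(\theta,y)$, vanishes at $\theta$
and has a real positive definite Hessian there. The {\em Hessian} of a closed
form at a zero is its derivative. A zero is {\em simple} if its Hessian is
nondegenerate.

\begin{lemma} \label{lem:sums}
Let $\psi$ be a morphism from a smooth irreducible variety $Z$ to $\C^k$ whose
image lies in no affine hyperplane. For $\lambda_1,\ldots,\lambda_n \neq 0$, the
map $Z^n \to \C^k$ given by $\sum_j \lambda_j \psi(z_j)$ is a submersion outside a
closed set of codimension at least $n-k+1$.
\end{lemma}

\begin{proof}
The map fails to be a submersion exactly when some linear form $\ell \neq 0$ has
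$d(\ell \circ \psi)(z_j) = 0$ for all $j$. Since $\ell \circ \psi$ is not
constant, this has codimension at least $n$ for fixed $\ell$. The form $\ell$
varies in $\PP^{k-1}$.
\end{proof}

Let $\omega$ be identifiable. Choose a dense open set $W \subset \Theta \times Y$
on which $\omega$ is defined, such that $\Theta$ is smooth and the spanning
condition holds at every point in the projection of $W$. For observations
$y_1,\ldots,y_N$ we abbreviate $\omega_j = \omega_{y_j}$, and we consider
\begin{equation} \label{eq:sigma}
\sigma \,\,=\,\, \lambda_1 \omega_1 + \cdots + \lambda_N \omega_N ,
\end{equation}
where the $\lambda_j$ are fixed non-zero numbers. We count those zeros $\theta$
of $\sigma$ that satisfy $(\theta,y_j) \in W$ for all $j$.

\begin{lemma} \label{lem:finite}
Let $N \geq 2k$ and let $y_1,\ldots,y_N$ be general. Then these zeros are finite
in number and simple, and their number does not depend on $W$.
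\end{lemma}

\begin{proof}
For fixed $\theta$, the map $(y_j) \mapsto \sigma(\theta)$ is a submersion outside
codimension $N-k+1>k$. So, for general observations, it is a submersion for every
$\theta$ that we count. There the variety of solutions $(\theta,y_1,\ldots,y_N)$
is smooth of dimension $Nm$. Generic smoothness gives the first claim.

Now shrink $W$ to $W'$. The pairs $(\theta,y_j) \in W \setminus W'$ form a set of
dimension less than $k+m$. Given such a pair, Lemma~\ref{lem:sums} shows that
$\sigma(\theta)=0$ has codimension $k$ in the other $N-1 \geq 2k-1$ observations.
Hence no zero is lost for general data.
\end{proof}

We write $D(N)$ for this number when all $\lambda_j$ are $1$. Let $G_N$ be the
monodromy group of the $D(N)$ zeros as the observations vary. It equals their
Galois group over $\C(Y^N)$; see \cite{Harris}.

\begin{theorem} \label{thm:poly}
Let $\omega$ be an identifiable score of pole dimension $\kappa$. There are
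integers $\delta_0,\ldots,\delta_\kappa$ such that
\begin{equation} \label{eq:poly}
D(N) \,\,=\,\, \delta_0 + \delta_1 \binom{N}{1} + \cdots +
\delta_\kappa \binom{N}{\kappa}
\end{equation}
for all large $N$. For a weighted score this holds for all $N \geq 2k$. If
$\kappa = k$ then $\delta_k$ is the degree of $\varphi$ times the degree of its
image.
\end{theorem}

\begin{theorem} \label{thm:growth}
Let $\omega$ be identifiable and regular. Then $\delta_\kappa > 0$. If
$\kappa>0$ and $r$ is given, then, for all large $N$, the group $G_N$ has a
subgroup that maps onto the symmetric group $S_r$.
\end{theorem}

\begin{corollary} \label{cor:PKD}
For an identifiable regular score the following are equivalent:
\begin{enumerate}
\item[(a)] The sequence $D(N)$ is bounded.
\item[(b)] The pole dimension is zero.
\item[(c)] There are finitely many $T_i \in \C(Y)$ and rational $1$-forms
$\alpha_i$ on $\Theta$ with $\omega_y = \sum_i T_i(y)\,\alpha_i$.
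\end{enumerate}
These conditions hold whenever $G_N$ is solvable for infinitely many $N$.
\end{corollary}

\begin{proof}
Both (b) and (c) say that $g$ lies in $\C[Y]$, up to a factor in $K$. The rest
follows from Theorems~\ref{thm:poly} and~\ref{thm:growth}.
\end{proof}

In case (c), the critical equations depend on the sample only through the sums
$\sum_j T_i(y_j)$. This is our sufficient statistic of fixed size.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ be the first score in \eqref{eq:two}. Fix a general $\theta$, and
consider the other parameters that give the same values of $f$ at
$a_1,\ldots,a_j$. Each new general covariate lowers the dimension of this set.
So the parametrization of $X_N$ is birational for $N>k$. Hence the covectors
$d_\theta f_i(\theta,a)$ span $T_\theta^*\Theta$ for general $\theta$. Varying $u$
shows that $\omega$ is identifiable. For real $\theta$ and $a_j$, the data
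$u_j = f(\theta,a_j)$ give a zero with Hessian $2J^TJ$, where $J$ is the Jacobian
of the parametrization. So $\omega$ is regular.

The denominator $g$ divides the cube of the denominator of $f$. Each irreducible
factor of the latter that depends on $\theta$, even after scaling by $K$, is a pole
of $d_\theta f$. It therefore divides $g$. A polynomial is determined by its
irreducible factors, and determines them, up to finitely many choices. Thus the
two definitions of $\kappa$ agree.

Shrink $W$ so that the $d_\theta f_i(\theta,a)$ span at each $\theta$ in its
projection. A pair consisting of $\theta$ and a tangent direction has $2k-1$
parameters, and it is annihilated by $J$ only under $N$ conditions on the
covariates. For $N \geq 2k$ the parametrization is therefore an immersion on the
set where we count. The pairs $(\theta,u)$ with $\theta$ critical form an affine
bundle of dimension $hN$ over that set, as in \cite[Theorem 4.1]{DHOST}. So, for
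general $u$, all critical points lie in any prescribed dense open subset of
$\Theta$, or of $X_N$. This gives $D(N) = \ED(X_N)$. The bundle is irreducible,
also when the $a_j$ vary, so $G_N$ is transitive. The same arguments apply with
weights. Now use Theorems~\ref{thm:poly} and~\ref{thm:growth}.
\end{proof}

\section{First applications} \label{sec:apps}

The pole dimension can usually be read off from the formula for the model.

\begin{example}[Computer vision]
A camera is a $3 \times 4$ matrix $A$. It sends a point $x \in \PP^3$ to
$(A_1x/A_0x,\,A_2x/A_0x)$, where $A_0,A_1,A_2$ are its rows. In {\em resectioning}
the points are known and $A$ is unknown. The denominator involves only the row
$A_0 \in \PP^3$, so $\kappa = 3$. If lines are observed instead of points, then a
coordinate of the image line serves as the denominator. That coordinate involves
the span of two rows of $A$, which varies in a Grassmannian of dimension four.
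Here is a list of such problems, each with its error measured in an affine chart
of the image:
\[
\begin{array}{l|cc}
\text{unknown} & k & \kappa \\ \hline
\text{a point in space, from $N$ cameras} & 3 & 3 \\
\text{a homography of the plane, from $N$ points} & 8 & 2 \\
\text{the pose of a calibrated camera, from $N$ points} & 6 & 3 \\
\text{a camera, from $N$ points} & 11 & 3 \\
\text{a camera, from $N$ lines} & 11 & 4
\end{array}
\]
In each row the ED degree is eventually a polynomial of degree $\kappa$. This
accounts for the quadratic formula conjectured in \cite[Conjecture 7.6]{DR}, the
cubic in \cite[Conjecture 23]{CDL}, and the quartic in \cite{CS}. We do not
compute the coefficients of those three polynomials. \hfill $\diamondsuit$
\end{example}

\begin{example}[Maximum likelihood]
Let $p(y\,|\,\theta)$ be probability densities on a fixed open subset of $\R^m$,
for $\theta$ in an open subset of $\R^k$. Assume that the second score in
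\eqref{eq:two} is rational, that we may differentiate twice under the integral
sign, and that the Fisher information is positive definite. The Fisher
information is the covariance matrix of $\omega_y(\theta)$, so $\omega$ is
identifiable. The expectation of the $1$-jet of $\omega_y$ at $\theta$ has value
zero, and its Hessian is the Fisher information. This expectation lies in the
finite-dimensional span of those $1$-jets, so $\omega$ is regular.

Hence the ML degree for sample size $N$ is eventually a polynomial of degree
$\kappa$. It is bounded if and only if, locally in $\theta$,
\[
p(y\,|\,\theta) \,\,=\,\, p_0(y) \exp \Bigl( \sum_i T_i(y)\,\eta_i(\theta) \Bigr),
\]
with finitely many rational functions $T_i$. These are curved exponential
families. \hfill $\diamondsuit$
\end{example}

\begin{example}[Student distributions]
Consider the $t$-distribution on $\R^m$ with a known number $n$ of degrees of
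freedom, unknown location $\mu$, and unknown inverse scatter matrix $S$. Here
$k = m(m+3)/2$ and $g = n + (y-\mu)^T S (y-\mu)$. The map $\varphi$ is birational
onto the space $\PP^k$ of quadrics. So the ML degree is eventually a polynomial
with leading term $N^k/k!$. If $S$ is known, then $k=m$ and $\varphi$ is
birational onto a quadric hypersurface. The leading term is then $2N^m/m!$. For
the Cauchy distribution on the line this agrees with the familiar count $2N-1$.
\hfill $\diamondsuit$
\end{example}

\section{Limit cycles and polynomiality} \label{sec:limit}

Throughout this section $\omega$ is an identifiable score. By
Lemma~\ref{lem:finite} we may replace $\Theta$ by any birational model. We choose
one that depends on $\omega$ but not on $N$.

\begin{lemma} \label{lem:model}
There is a smooth projective model $\Theta$ on which $\varphi$ is a morphism, and a
vector bundle $\cF$ on $\Theta$ with generic fiber $\Omega_K$, such that the
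divisors $B_y = \{g(\cdot,y) = 0\}$ have the following properties:
\begin{enumerate}
\item[(M1)] No point of $\Theta$ lies on all $B_y$.
\item[(M2)] The difference $\omega_y - \omega_{y'}$ is a regular section of $\cF$
on the set of triples $(\theta,y,y')$ with $\theta \notin B_y \cup B_{y'}$. For
every $\theta$, its values span the fiber of $\cF$ at $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_n \in \Omega_K$ be the coefficients of the polynomial
$\alpha(y)g(y') - \alpha(y')g(y)$. They span $\Omega_K$ by identifiability. The
kernel of $K^n \to \Omega_K$ defines a rational map from $\Theta$ to a
Grassmannian. Resolve this map and $\varphi$. Then the $\beta_i$ generate a
locally free sheaf $\mathcal{M}$, and the coefficients of $g$ generate an
invertible sheaf $\mathcal{L}$. Put $\cF = \mathcal{L}^{-2}\mathcal{M}$.

Near any point we can scale $\alpha$ and $g$ so that the coefficients of $g$ are
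regular and have no common zero. This defines $B_y$ and gives (M1). After this
scaling the $\beta_i$ generate $\cF$. Since
$g(y)g(y')(\omega_y - \omega_{y'})$ has the coefficients $\beta_i$, we get (M2).
\end{proof}

Fix a dense open set $U \subset \Theta$ on which $\cF = \Omega_\Theta$ and on which
$\alpha$ is regular after the scaling above. We take
$W = \{(\theta,y) : \theta \in U \setminus B_y\}$. For $T \subset \{1,\ldots,N\}$
put $B_j = B_{y_j}$ and $B_T = \bigcap_{j \in T} B_j$, with
$B_\emptyset = \Theta$. By (M1), a general $B_y$ contains no given subvariety of
$\Theta$. The same holds for the corresponding hyperplane and subvarieties of
$\varphi(\Theta)$. So, for general observations,
\begin{equation} \label{eq:BT}
\dim B_T \leq k - |T|, \qquad \text{and} \qquad
B_T = \emptyset \,\text{ if }\, |T| > \kappa .
\end{equation}

Cover $\Theta$ by finitely many open sets $V$, each disjoint from some $B_{y_*}$,
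and write $\omega_* = \omega_{y_*}$. Let $t = \sum_j \lambda_j$ be the total weight
in \eqref{eq:sigma}. On $V$ we define
\begin{equation} \label{eq:sigmaT}
\sigma_T \,\,=\,\, t\,\omega_* + \sum_{j \in T} \lambda_j (\omega_j - \omega_*).
\end{equation}
For $T = \{1,\ldots,N\}$ this is $\sigma$. By (M2), another choice of $y_*$ changes
$\sigma_T$ by a regular section of $\cF$. Removing $j$ from $T$ changes it by a
section that is regular outside $B_j$.

The {\em degree} of a $k$-dimensional cycle in the total space of $\cF$ is its
intersection number with the zero section \cite[\S 3.3]{Fulton}. This makes sense
because $\Theta$ is projective.

\begin{proposition} \label{prop:boundary}
Let $N \geq 2k$ and let the observations be general. The closure $\Gamma$ of the
graph of $\sigma$ in $\cF$ meets the zero section only over
$U \setminus \bigcup_j B_j$. Hence the number of zeros in
Lemma~\ref{lem:finite} equals $\deg \Gamma$.
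\end{proposition}

\begin{proof}
Suppose that $\Gamma$ meets the zero section over some other point $\theta \in V$.
Let $T = \{j : \theta \in B_j\}$. Then $\theta$ lies in the set $Z$ given by
$Z = V \cap B_T$ if $T \neq \emptyset$, and by $Z = V \setminus U$ otherwise. Fix
general $y_j$ for $j \in T$. Then $\dim Z \leq k-|T|$.

Let $\Gamma_T$ be the closure of the graph of $\sigma_T$ over $V$. It is
irreducible of dimension $k$, so its part over $Z$ has dimension at most $k-1$.
Near $\theta$, the variety $\Gamma$ is the translate of $\Gamma_T$ by the regular
section $\tau = \sum_{j \notin T} \lambda_j(\omega_j - \omega_*)$. So there is a
point $(\theta,v) \in \Gamma_T$ over $Z$ with $\tau(\theta) = -v$.

Regard $\tau(\theta)$ as a function of the observations outside $T$. By (M2) and
Lemma~\ref{lem:sums}, it is a submersion outside a set of codimension
$N-|T|-k+1 > k-|T| \geq \dim Z$. General observations avoid this set for all
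$\theta \in Z$. Where the map is a submersion, the equation $\tau(\theta) = -v$ has
codimension $k$, while $(\theta,v)$ has at most $k-1$ parameters. So general
observations do not satisfy it. This is a contradiction. The last claim holds
because the remaining zeros are simple.
\end{proof}

Let $\tau$ be a rational section of $\cF$ over an open set. Form the closure of
$\{(\epsilon\,\tau(\theta),\epsilon)\}$ in $\cF \times \C$. Its fiber at
$\epsilon = 0$, with multiplicities, is the {\em limit cycle} $C(\tau)$. This
construction is local on $\Theta$, and $C(\tau)$ is rationally equivalent to the
closure of the graph of $\tau$. Moreover,
\begin{equation} \label{eq:invariance}
C(\tau + \tau') \,=\, C(\tau) \qquad \text{for every regular section } \tau' .
\end{equation}
Indeed, the automorphism $(v,\epsilon) \mapsto (v + \epsilon\tau',\epsilon)$ is the
identity at $\epsilon = 0$.

By \eqref{eq:invariance}, the cycles $C(\sigma_T)$ on the charts $V$ glue to a
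cycle $C_T$ in $\cF$. It depends only on $t$ and on the $\lambda_j$ and $y_j$ with
$j \in T$. Let $C^T$ be the part of $C_T$ that consists of the components lying
over $B_T$.

\begin{proposition} \label{prop:split}
For general observations we have $C_S = \sum_{T \subset S} C^T$ for all $S$. In
particular, if $N \geq 2k$, then the number of zeros of $\sigma$ equals
\begin{equation} \label{eq:split}
\sum_{|T| \leq \kappa} \deg C^T .
\end{equation}
\end{proposition}

\begin{proof}
For $T \subset S$, the cycles $C_S$ and $C_T$ agree outside the divisors $B_j$ with
$j \in S \setminus T$, by \eqref{eq:invariance}. Given a component of $C_S$, let $T$
be the set of $j \in S$ such that it lies over $B_j$. Then it is a component of
$C^T$, with the same multiplicity. Conversely, a component of $C^T$ does not depend
on $y_j$ for $j \notin T$. So it does not lie over the general divisor $B_j$, and it
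appears in $C_S$. This proves the first claim. The second follows from
\eqref{eq:BT} and Proposition~\ref{prop:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}, except its last sentence]
Take $\lambda_j = 1$ for $j \in T$, and let $s = |T|$. Regard $(t,(y_j)_{j \in T})$
as a free parameter in $\C \times Y^s$. Over a dense open set of parameters, the
closures and fibers that define $C_T$ commute with specialization and form flat
families. So $\deg C_T$ is constant there, by conservation of number
\cite[\S 10.2]{Fulton}. By Proposition~\ref{prop:split} and M\"obius inversion,
$\deg C^T$ is also constant on a dense open set. Call its value $\delta_s$.

For all but finitely many $N$, the slice $\{N\} \times Y^s$ meets this open set, for
each $s \leq \kappa$. Then \eqref{eq:split} becomes \eqref{eq:poly}. For a weighted
score we can take each $y_*$ to have weight zero. Then $\omega_* = 0$, nothing
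depends on $t$, and \eqref{eq:poly} holds for every $N \geq 2k$.
\end{proof}

The same argument shows that $\deg C^T$ is generically constant when some of the
weights $\lambda_j$ with $j \in T$ are included among the free parameters. We use
this in the next section.

\section{Critical points near the poles} \label{sec:growth}

We now examine the sets $B_T$ with $|T| = \kappa$, for $\omega$ identifiable. Take
$T = \{1,\ldots,\kappa\}$.

\begin{lemma} \label{lem:normal}
For general $y_1,\ldots,y_\kappa$, the set $B_T$ is non-empty of pure dimension
$k-\kappa$. Each component $F$ meets any dense open subset of $\Theta$ that was
prescribed in advance. At a general point $\theta_0$ of $F$ we have
$T_{\theta_0}F = \ker d\varphi$. Near $(\theta_0,y_j)$, the polynomial $g$ is a unit
times $b_j^{\mu_j}$, where $b_j(\theta,y)$ is holomorphic with $d_y b_j \neq 0$, and
\begin{equation} \label{eq:normal}
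\omega \,\,=\,\, b_j^{-\mu_j}\,(c_j\, d_\theta b_j + b_j \gamma_j).
\end{equation}
Here $\gamma_j$ is a holomorphic form and $c_j$ is a unit. The functions
$b_j(\cdot,y_j)$ extend to local coordinates $(b_1,\ldots,b_\kappa,z)$ centered at
$\theta_0$.
\end{lemma}

\begin{proof}
Any $\kappa$ hyperplanes meet the projective variety $\varphi(\Theta)$. Ours meet it
in a finite set, and they cut down each fixed subvariety of $\Theta$ properly. This
gives the statements about $F$.

By (M1), each component of the reduced hypersurface $\{g=0\}$ in $\Theta \times Y$
dominates $\Theta$. So it has a dense open subset $\mathcal{B}$ that is smooth over
$U$ and on which $\alpha \neq 0$. The complement of $\mathcal{B}$ in the hypersurface
has codimension at least two in $\Theta \times Y$. Hence
$(\theta_0,y_j) \in \mathcal{B}$ for all $j$. Let $b_j$ be a local equation of
$\mathcal{B}$ there. The $\kappa$-fold fiber product of $\mathcal{B}$ over $U$ is
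smooth, and so is its general fiber over $Y^\kappa$. Thus the $d_\theta b_j$ are
independent at $\theta_0$. Finally, write $\omega = b_j^{-\mu_j}\xi$ with
$\xi \neq 0$ at our point. Closedness gives
$\mu_j\, d_\theta b_j \wedge \xi = b_j\, d_\theta\xi$, and this implies
\eqref{eq:normal}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:poly}]
Let $\kappa = k$, and let $\theta_0$ be a point of the finite set $B_T$. The forms
$b_j^{\mu_j}\omega_j$ are a frame of $\cF$ near $\theta_0$. Let $v_1,\ldots,v_k$ be
the corresponding fiber coordinates. By \eqref{eq:invariance}, the cycle $C_T$ is
locally the fiber at $\epsilon = 0$ of
$\{b_1^{\mu_1}v_1 = \cdots = b_k^{\mu_k}v_k = \epsilon\}$. It contains the fiber of
$\cF$ over $\theta_0$ with multiplicity $\mu_1 \cdots \mu_k$. This is the local
intersection number of $B_1,\ldots,B_k$. A fiber has degree one, so
$\delta_k = B_1 \cdots B_k = (\varphi^*\cO(1))^k$.
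\end{proof}

For the rest of this section $\omega$ is also regular. We add $n_0 = k+k^2$ further
general observations $y'_i$, and we put
$\sigma_0 = \sum_{i=1}^{n_0} \lambda_i\,\omega_{y'_i}$.

\begin{lemma} \label{lem:background}
For general $\lambda \in \C^{n_0}$, the restriction of $\sigma_0$ to $F$ has a simple
zero $\theta_0 \in U$ at which Lemma~\ref{lem:normal} applies, and
$\sigma_0(\theta_0) = \sum_{j=1}^\kappa \ell_j\, db_j$ with all $\ell_j \neq 0$.
\end{lemma}

\begin{proof}
Let $J_\theta$ be the span of the $1$-jets at $\theta$ of the forms $\omega_y$. Over a
dense open set these spaces form a vector bundle, and so do the subspaces of jets
with value zero. It is an open condition that such a subspace contains a jet whose
Hessian is nondegenerate on $\ker d\varphi$. The map $\varphi$ is real, and a positive
definite form is nondegenerate on every real subspace. By regularity, the condition
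holds for general $\theta$, and hence at a general point of $F$.

At such a point the jets of the $\omega_{y'_i}$ span $J_\theta$, because
$\dim J_\theta \leq n_0$. In particular their values span $T_\theta^*\Theta$. The
pairs $(\theta,\lambda)$ such that $\sigma_0|_F$ vanishes at $\theta$ therefore form a
vector bundle of total dimension $n_0$ over a dense open subset of $F$. One of these
pairs is a simple zero, so the bundle dominates $\C^{n_0}$. Its general point has
all $\ell_j \neq 0$.
\end{proof}

Suppose $\kappa \geq 1$. We perturb $\sigma_0$ near $\theta_0$. Choose $v \in \C^m$
such that the derivative of $b_1(\theta_0,\cdot)$ at $y_1$ in the direction $v$ is
$1$. For $s \in \C^r$ and small $\epsilon>0$, put $\rho_j = \epsilon^{1/\mu_j}$ and
\begin{equation} \label{eq:perturb}
\sigma_\epsilon \,\,=\,\, \sigma_0 + \epsilon\, \Bigl(\,
\sum_{i=1}^r \omega_{y_1 + \rho_1 s_i v} + \omega_2 + \cdots + \omega_\kappa
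+ \eta \Bigr),
\end{equation}
where $\eta$ is any fixed form that is holomorphic at $\theta_0$. Take the
components of $\sigma_\epsilon$ along $db_j$ and $dz$, and substitute
$b_j = \rho_j w_j$. By \eqref{eq:normal}, these components converge as
$\epsilon \to 0$, locally uniformly in $(w,z,s)$ away from the poles. The
$dz$-components tend to those of $\sigma_0|_F$, which have a simple zero at $z=0$.
At $z = 0$ the other limit equations are
\begin{equation} \label{eq:limit}
\sum_{i=1}^r (w_1+s_i)^{-\mu_1} = -\ell_1/c_1
\qquad \text{and} \qquad w_j^{-\mu_j} = -\ell_j/c_j \quad (j \geq 2).
\end{equation}
So each simple solution of \eqref{eq:limit} gives a simple zero of $\sigma_\epsilon$
near $\theta_0$, for all small $\epsilon$. This holds uniformly for compact families
of simple solutions.

\begin{lemma} \label{lem:symmetric}
Let $\mu \geq 1$, $r > \max(\mu,2)$ and $c \neq 0$. As $s$ varies in $\C^r$, the
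monodromy group of the $\mu r$ roots $w$ of $\,\sum_i (w+s_i)^{-\mu} = c\,$ is the
full symmetric group.
\end{lemma}

\begin{proof}
Fix a general $s$, and let $R(w)$ be the left hand side. Up to constants, $R$, $R'$
and $R''$ are three different power sums in the numbers $x_i = 1/(w+s_i)$. Since
$r \geq 3$, these power sums are irreducible, and any two vanish together in
dimension $r-2$. As $s$ is determined by $x$ and $w$, no $w \in \C$ is a common zero
of two of $R,R',R''$. Thus $R$ has a simple zero. It also has critical points with
values in $\C \setminus \{0\}$, and all of these are nondegenerate.

The derivative in $s_i$ of the critical value at $w$ is $-\mu(w+s_i)^{-\mu-1}$.
Suppose that two critical points $w \neq w'$ had the same value for general $s$. Then
the $r$ distinct numbers $(w+s_i)/(w'+s_i)$ would be $(\mu+1)$st roots of unity other
than $1$. This is impossible. So the monodromy group of $R$ contains a transposition.

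If $R = R_2 \circ R_1$ with both degrees at least two, then the above shows that $R_2$
has no critical value outside $\{0,\infty\}$. Then $R_2$ is totally ramified over $0$,
and $R$ has no simple zero. This is false, so the group is primitive. By Jordan's
theorem it is $S_{\mu r}$.

Replacing $(w,s)$ by $(\rho w,\rho s)$ turns our equation into $R(w) = c\rho^\mu$.
Loops in $\rho$ therefore give a normal subgroup of $S_{\mu r}$ that contains a
transposition. This is the whole group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $\kappa=0$, then $F = \Theta$ and $\sigma_0$ has a simple zero for general weights.
All weights enter \eqref{eq:split} only through $t$, so $\delta_0>0$.

Now let $\kappa \geq 1$. Take general $y_1,\ldots,y_n$ and general $\lambda$. For each
$\kappa$-subset $T$ of $\{1,\ldots,n\}$, Lemma~\ref{lem:background} gives a point of
$B_T$. By \eqref{eq:BT} it lies on none of the other divisors, so these points are
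distinct. Apply \eqref{eq:limit} with $r=1$ and $s=0$ at each of them. We find that
\[
\epsilon^{-1}\sigma_0 + \omega_1 + \cdots + \omega_n
\]
has at least $\binom{n}{\kappa}$ simple zeros for small $\epsilon$. Simple zeros persist
under perturbation. So the same bound holds when the weights $\lambda_i/\epsilon$ and
all observations are very general.

We count these zeros again with \eqref{eq:split}. Write $T = T_0 \cup T_1$, where $T_0$
refers to the $y'_i$ and $T_1$ to the $y_j$. Since $|T_0| \leq \kappa < n_0$, the total
weight $t$ is algebraically independent of the weights in $T_0$. So $\deg C^T$ takes its
generic value, which depends only on $|T_0|$ and $|T_1|$. That value is $\delta_{|T_1|}$
when $T_0$ is empty. The number of zeros is therefore
$\delta_\kappa \binom{n}{\kappa} + O(n^{\kappa-1})$. Letting $n$ grow, we get
$\delta_\kappa \geq 1$.

For the second claim we may assume $r > \max(\mu_1,2)$. Choose the $\lambda_i$ in
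Lemma~\ref{lem:background} to be positive integers, with sum $L$. Write
$N = ML + r + \kappa - 1 + q$ with $0 \leq q < L$. In \eqref{eq:perturb}, let
$\epsilon = 1/M$, and let $\eta$ be the sum of $q$ further general forms $\omega_y$.
Then $M\sigma_\epsilon$ is the unweighted sum for $N$ observations, among which $y'_i$
is repeated $M\lambda_i$ times.

Fix $w_2,\ldots,w_\kappa$ as in \eqref{eq:limit}. By Lemma~\ref{lem:symmetric}, finitely
many loops in $s$ generate all permutations of the $\mu_1 r$ roots $w_1$. For large $M$
they give loops in $Y^N$ along which $\mu_1 r$ simple zeros of $\sigma_\epsilon$ are
permuted in the same way. Move these loops slightly, keeping a common base point, into
the dense open set over which the zeros form a covering of degree $D(N)$. The simple
zeros persist. So a subgroup of $G_N$ maps onto $S_{\mu_1 r}$, and hence a smaller
subgroup maps onto $S_r$.
\end{proof}

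\section{Chern classes and multiview varieties} \label{sec:chern}

When all observations are translates of one form, the polynomial can be written down.
Let a connected linear algebraic group $G$ act transitively on a smooth projective
variety $\cP$. Let $\omega^0$ be a closed rational $1$-form on $\cP$ such that the
differences of its translates span the cotangent space at one point, and hence at every
point. For a smooth irreducible closed subvariety $\Theta \subset \cP$ of dimension $k$,
we take $Y = G$ and $\omega_y = (y^*\omega^0)|_\Theta$.

Conditions (M1) and (M2) hold with $\cF = \Omega_\Theta$, where $B_y$ is the translated
polar divisor of $\omega^0$. The proofs of Lemma~\ref{lem:finite} and
Proposition~\ref{prop:boundary} use only these conditions and the fact that $Y$ is smooth
and irreducible. So both apply here, with $U = \Theta$.

Choose a birational morphism $\pi : \widetilde\cP \to \cP$ from a smooth projective
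variety, an isomorphism where $\omega^0$ is regular, such that $(1,\omega^0)$ spans a line
subbundle $\cO(-E)$ of $\cO \oplus \pi^*\Omega_\cP$. The divisor $E$ is effective. We put
\[
\nu \,\,=\,\, \pi_*(1 + E + E^2 + \cdots) \,\,\in\,\, H^*(\cP).
\]

\begin{theorem} \label{thm:product}
For all $N \geq 2k$ we have $\,D(N) = \int_\Theta c(\Omega_\Theta)\cdot \nu^N$.
\end{theorem}

\begin{proof}
Let $e$ and $\xi$ be the two components of the inclusion of $\cO(-E)$, so that
$\omega^0 = \xi/e$. The covector $\xi$ is non-zero at every point of $E$. Near a general
point of a component $E'$ of $E$, write $\omega^0 = b^{-\mu}\xi$, where $b$ is an equation
of $E'$. As in Lemma~\ref{lem:normal}, closedness implies that the pull-back of $\xi$
vanishes on the tangent space of $E'$. So $\xi$ is conormal to $\pi(E')$ there. Choose a
Whitney stratification of $\cP$ in which every $\pi(E')$ is a union of strata. By
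Whitney's condition (a), at each point of $E$ the covector $\xi$ is conormal to the
stratum through the image point.

Let $\widehat\Theta$ be the fiber product over $\cP$ of $\Theta$ and $N$ general translates
of $\widetilde\cP$. By Kleiman's theorem \cite{Kleiman}, it is smooth and birational to
$\Theta$. Moreover, $\Theta$ and the translated strata are mutually transversal. On
$\widehat\Theta$ we have divisors $E_j$ and maps $e_j : \cO(-E_j) \to \cO$ and
$\xi_j : \cO(-E_j) \to \Omega_\Theta$. By transversality, at each point the $\xi_j$ with
$e_j = 0$ are linearly independent. Therefore
\[
\bigoplus_{j=1}^N \cO(-E_j) \to \Omega_\Theta \oplus \cO^N, \qquad
(v_j) \mapsto \Bigl( \sum_j \xi_j v_j,\,\, e_1v_1,\ldots,e_Nv_N \Bigr)
\]
is injective on every fiber. Its cokernel $Q$ is a vector bundle of rank $k$.

The section $(0,1,\ldots,1)$ of $Q$ has no zeros on the $E_j$. Outside these divisors,
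$Q$ is identified with $\Omega_\Theta$, and the section with $-\sum_j \omega_j$. By
Proposition~\ref{prop:boundary}, its zeros are exactly the $D(N)$ simple zeros that we
count. Hence
\[
D(N) \,=\, \int_{\widehat\Theta} c(Q) \,=\,
\int_{\widehat\Theta} \frac{c(\Omega_\Theta)}{(1-E_1)\cdots(1-E_N)} .
\]
The fiber product is transversal and $G$ is connected. So each factor $1/(1-E_j)$
pushes forward to $\nu$.
\end{proof}

A camera $\PP^n \dashrightarrow \PP^h$, with $1 \leq h \leq n$, is given by linear forms
$A_0,\ldots,A_h$. It defines the rational model $f = (A_1/A_0,\ldots,A_h/A_0)$. For a smooth
irreducible $\Theta \subset \PP^n$, the variety $X_N$ is the affine {\em multiview variety
anchored at $\Theta$}. Let $H$ be the hyperplane class.

\begin{theorem} \label{thm:multiview}
Let $k = \dim \Theta$ and $N \geq 2k$. For general cameras we have
\[
\ED(X_N) \,=\, \int_\Theta c(\Omega_\Theta)\cdot \nu_h(z)^N,
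\qquad \text{where} \quad
\nu_h(z) = 1 + 3z + 4\sum_{i=2}^{h} z^i + z^{h+1}
\]
and $z = H/(1-H)$. For $\Theta = \PP^n$ this number is the coefficient of $z^n$ in
$\,\nu_h(z)^N/(1+z)^2$.
\end{theorem}

\begin{proof}
The scores are the $\mathrm{GL}_{n+1}$-translates of $\omega^0 = d(q/x_0^2)$, where
$q = x_1^2 + \cdots + x_h^2$. All non-zero multiples of $\omega^0$ are translates, so the
spanning condition holds. We have $D(N) = \ED(X_N)$ as in Section~\ref{sec:scores}, where
this step did not use real points. It remains to compute $\nu$.

The pair $x_0^3 \cdot (1,\omega^0)$ is a map $\cO(-3) \to \cO \oplus \Omega_{\PP^n}$ with
vanishing ideal $\langle x_0^3, q, x_0x_1,\ldots,x_0x_h \rangle$. Blow up the camera center
$\{x_0 = \cdots = x_h = 0\}$. Let $R_1$ be the exceptional divisor, with local equation
$b$, and write $x_i = b\,x_i'$. The class $x = H - R_1$ is pulled back from $\PP^h$. The
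ideal becomes $b^2$ times $\langle b\,x_0'^3, q', x_0'x_1',\ldots,x_0'x_h' \rangle$. This
defines the disjoint union of the smooth complete intersections
\[
\{x_0' = q' = 0\} \qquad \text{and} \qquad \{b = x_1' = \cdots = x_h' = 0\},
\]
either of which may be empty. Their equations have classes $(x,2x)$ and $(H-x,x,\ldots,x)$.
Blow them up, with exceptional divisors $R_2$ and $R_3$. Then $E = 3H - 2R_1 - R_2 - R_3$. So
$1-E = \beta + R_2 + R_3$, where $\beta = 1-H-2x$.

For the blow-up of a complete intersection of divisors $d_i$, with exceptional divisor $R$,
the class $\beta/(\beta+R)$ pushes forward to $1 - \prod_i d_i/(\beta+d_i)$. This is the
formula for its Segre class \cite[\S 4.2]{Fulton}. Using $x^{h+1}=0$, we find that $1/(1-E)$
pushes forward on the first blow-up to
\[
\frac{1}{\beta}\Bigl(1 - \frac{2x^2}{(\beta+x)(\beta+2x)}\Bigr) - \frac{x^hH}{(1-H)^{h+1}}
\,=\, \frac{1}{1-H}\Bigl(1 + 2\sum_{i=1}^h \frac{x^i}{(1-H)^i}\Bigr)
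- \frac{x^hH}{(1-H)^{h+1}} .
\]
For $i \leq h$, the class $x^i$ pushes forward to $H^i$. Since $1/(1-H) = 1+z$, we obtain
\[
\nu \,=\, (1+z)(1+2z+\cdots+2z^h) - z^{h+1} \,=\, \nu_h(z).
\]
For $\Theta = \PP^n$ the integral is the residue of $\nu^N (1-H)^{n+1}H^{-n-1}\,dH$ at zero.
Substituting $dH = dz/(1+z)^2$ gives the last claim.
\end{proof}

\begin{example}
Here are the first polynomials for $\Theta = \PP^n$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
(n,h) & \ED(X_N) \\ \hline
(2,1) & \frac92 N^2 - \frac{19}{2}N + 3 \\
(2,2) & \frac92 N^2 - \frac{13}{2}N + 3 \\
(3,1) & \frac92 N^3 - \frac{39}{2}N^2 + 22N - 4 \\
(3,2) & \frac92 N^3 - \frac{21}{2}N^2 + 8N - 4 \\
(3,3) & \frac92 N^3 - \frac{21}{2}N^2 + 11N - 4 \\
(4,2) & \frac{27}{8}N^4 - \frac{45}{4}N^3 + \frac{85}{8}N^2 - \frac{19}{4}N + 5
\end{array}
\]
The row $(3,2)$ recovers \eqref{eq:multiview} for $N \geq 6$. The cases with $n \leq 3$
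belong to the catalogue of Duff and Rydell \cite{DR}. For a smooth curve $\Theta$ of degree
$d$ we get $3dN - \chi(\Theta)$. For rational curves this is the formula $3dN-2$ of Finkel and
Rodriguez \cite{FR}. \hfill $\diamondsuit$
\end{example}

\section{Hidden points} \label{sec:hidden}

In many problems the parameter $\theta$ specifies a variety $X_\theta \subset \C^n$, and each
measurement is a noisy copy of an unknown point on it. Let $\cX \subset \Theta \times \C^n$ be
an irreducible real variety that dominates $\Theta$. Assume that its real points are Zariski
dense and that its general fiber $X_\theta$ is irreducible. Fitting $X_\theta$ to $N$ points is
the nearest point problem for
\[
Z_N \,\,=\,\, \overline{\,\textstyle\bigcup_{\theta \text{ general}} (X_\theta)^N}
\,\,\subset\,\, \C^{nN}.
\]

\begin{theorem} \label{thm:hidden}
Let $e$ be the ED degree of a general $X_\theta$. Then $\ED(Z_N) = O(N^k e^N)$, and
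\[
\lim_{N \to \infty} \ED(Z_N)^{1/N} \,\,=\,\, e .
\]
\end{theorem}

\begin{proof}
Replace $\Theta$ by its image in the Chow variety and shrink it. We may then assume that
$\Theta$ is smooth and that the $X_\theta$ are distinct, irreducible, and of one dimension. If
$\Theta$ is now a point, then the ED degree is $e^N$, so assume it is not. Let $\cX_N$ be the
$N$-fold fiber product of the smooth locus of $\cX \to \Theta$. For $N > k$ the map
$\cX_N \to Z_N$ is birational, since each general point of $X_\theta$ lowers the dimension of
the set of other members through the points chosen so far.

Let $\cE$ be the set of triples $\zeta = (\theta,x,u)$ with $(\theta,x) \in \cX_1$ and
$u - x \perp T_xX_\theta$. The map $\cE \to \Theta \times \C^n$ has degree $e$. Let $\cE^\circ$
be its \'etale locus. Near $\zeta \in \cE^\circ$, with $u$ held fixed, $\|x-u\|^2$ is a
holomorphic function $s_\zeta$ of $\theta$. Its differential is $2(x-u)\cdot \dot x$, which is
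linear in the normal vector $u-x$. If all $\zeta_j = (\theta,x_j,u_j)$ lie in $\cE^\circ$, then
$(\theta,x_1,\ldots,x_N)$ is a critical point of the squared distance on $\cX_N$ if and only if
$\theta$ is a critical point of $\sum_j s_{\zeta_j}$. The same holds for nondegenerate critical
points.

Call $(x_0,\ldots,x_k)$ {\em rigid} if $\cX_{k+1} \to Z_{k+1}$ is an immersion there.
Equivalently, the linear map from the sum of the $k+1$ normal spaces to $T_\theta^*\Theta$ is
onto. A general tuple is rigid.

We begin with the upper bound. For $N \geq k+2$, any one $\zeta_j$ can be prescribed freely,
because $k+1$ others can cancel its differential. So, for general data, every critical point has
all $\zeta_j$ in $\cE^\circ$. Let $\overline\Theta$ be a smooth projective closure with very
ample class $H$. For general $u$, the form $ds_\zeta$ is a rational section of the pull-back of
$\Omega_{\overline\Theta}$ to a finite cover of degree $e$. Its poles are bounded by the
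pull-back of a divisor in $|dH|$, where $d$ does not depend on $u$. Hence
$\sum_j ds_{\zeta_j}$ is a regular section of the pull-back of $\Omega_{\overline\Theta}(NdH)$ to
a finite normal cover of degree $e^N$. This bundle is globally generated. By
\cite[\S 12.2]{Fulton}, the number of isolated zeros is at most
$e^N \int c_k(\Omega_{\overline\Theta}(NdH)) = O(N^ke^N)$.

For the lower bound, fix a general real $\theta_0$ such that $X_{\theta_0}$ has a smooth real
point. Fix a general $u^*$. Its $e$ critical points on $X_{\theta_0}$ give functions
$s^1,\ldots,s^e$ near $\theta_0$. Let $\bar s$ be their average. We claim that, for all but
finitely many $R \in \C$, there are $\zeta_0,\ldots,\zeta_k \in \cE^\circ$ over $\theta_0$, with
$(x_0,\ldots,x_k)$ rigid, such that
\[
\Phi \,\,=\,\, s_{\zeta_0} + \cdots + s_{\zeta_k} + R\,\bar s
\]
has a nondegenerate critical point at $\theta_0$. Indeed, the tuples $(\zeta_0,\ldots,\zeta_k,R)$
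that satisfy the linear condition $d\Phi(\theta_0) = 0$ form an affine bundle over the rigid
tuples times $\C$. This bundle is irreducible. The other conditions are open. They hold for $R=0$
and $u_i = x_i$ real, where the Hessian is positive definite by rigidity. The claim follows.

Choose a large integer $R$ as in the claim, and write $N = M(k+1+R)+q$ with $0 \leq q < k+1+R$.
As data we take $M$ copies of each $u_i$ and $L = MR+q$ copies of $u^*$. For each map
$b : \{1,\ldots,L\} \to \{1,\ldots,e\}$ consider the function
\[
s_{\zeta_0} + \cdots + s_{\zeta_k} + \frac{1}{M}\sum_{l=1}^L s^{b(l)} .
\]
If $M$ is large and all values of $b$ have frequency close to $1/e$, then this function is
uniformly close to $\Phi$. So it has a nondegenerate critical point near $\theta_0$. By the law of
large numbers, this applies to at least half of all maps $b$ when $M$ is large.

We obtain $e^L/2$ or more distinct nondegenerate critical points on $\cX_N$. At each of them
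$\cX_N \to Z_N$ is an immersion. For nearby general data they persist and lie in the open set where
this map is an isomorphism. Thus $\ED(Z_N) \geq e^L/2$, where $L \geq NR/(k+1+R)$. Since $R$ can be
arbitrarily large, the proof is complete.
\end{proof}

\begin{example}[Bundle adjustment]
Suppose that $N$ unknown points are seen by $n \geq 3$ unknown cameras. Then $X_\theta$ is the
multiview variety, and $e = \frac92 n^3 - \frac{21}{2}n^2 + 8n - 4$ by \cite{MRW}. The reprojection
error has $e^{N+o(N)}$ complex critical points. For three views this is $47^{N+o(N)}$. Similarly,
fitting a circle or a conic to $N$ points by orthogonal distances has $2^{N+o(N)}$ or $4^{N+o(N)}$
critical points. \hfill $\diamondsuit$
\end{example}

\section*{Epilogue}

The algebraic cost of a further observation depends on where the unknowns occur. If they occur only
in numerators, the number of critical points becomes constant. If $\kappa$ of them occur in
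denominators, it grows like $N^\kappa$. If each observation hides a point of its own on a variety of
ED degree $e$, it grows like $e^{N+o(N)}$. Two questions remain. For unit weights we have no bound on
the value of $N$ at which the polynomial takes over, and for hidden points we have not determined the
factor $e^{o(N)}$.

\end{document}
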